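\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Dr\'ezet's stability criterion]{A short proof of Dr\'ezet's stability
criterion on primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet proved that a torsion free sheaf on a primitive multiple curve is
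semi-stable if four associated sheaves are semi-stable and two slope
inequalities hold. We deduce this from one linear estimate and the
rank--nullity formula. The case of equality shows that, when the inequalities
are strict, the sheaf is stable as soon as one of the four sheaves is. We also
recover the applications, including the existence of stable sheaves of rigid
type in a slightly larger range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{primitive multiple curve} is a complex scheme which is locally a
multiple of a smooth curve in a smooth surface. These curves go back to
B\u{a}nic\u{a} and Forster \cite{BF}, and those of multiplicity $2$ are the
ribbons of Bayer and Eisenbud \cite{BE}. The theory of coherent sheaves on them
was developed by Dr\'ezet in \cite{D1}, \cite{D2}. In \cite{D3} he proved a
criterion of (semi-)stability valid in every multiplicity, and used it to show
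that certain moduli spaces are not empty.

More is now known for ribbons. Chen and Kass \cite{CK} studied generalized line
bundles, Savarese \cite{Sa} refined the numerical method of \cite{D3}, and
Savarese and Viviani \cite[Theorem C]{SV} found the possible invariants of
(semi-)stable sheaves when the reduced curve has genus at least $2$. Here we
return to the general criterion, of which we know no proof other than the
original one, and give it a simpler proof.

\subsection{Sheaves on primitive multiple curves}

Let $C_n$ be a projective primitive multiple curve of multiplicity $n$, whose
reduced curve $C$ is irreducible of genus $g$. Let $\ki$ be the ideal sheaf of
$C$, $z$ a local generator of $\ki$, and $L$ the line bundle $\ki/\ki^2$ on
$C$. The ideal $\ki^i$ defines a subcurve $C_i$, with structure sheaf $\ko_i$.

All sheaves are coherent. A sheaf is \emph{torsion free} if no nonzero subsheaf
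has finite support. For a sheaf $\kf$ on $C_n$ we use the notation of
\cite{D3}:
\begin{itemize}
\item $\kf^\vee={\mathcal H}om(\kf,\ko_n)$;
\item $\kf_k=\ki^k\kf$, so that $\kf_{|C_k}=\kf/\kf_k$;
\item $\kf^{(k)}$ is the subsheaf of sections killed by $\ki^k$;
\item $\kf[k]$ is the kernel of $\kf\to(\kf_{|C_k})^{\vee\vee}$.
\end{itemize}
The \emph{generalized rank} and \emph{degree} are
\[R(\kf)=\sum_{i=0}^{n-1}\rk(\kf_i/\kf_{i+1}),\qquad
\Deg(\kf)=\sum_{i=0}^{n-1}\deg(\kf_i/\kf_{i+1}),\]
and the \emph{slope} is $\mu(\kf)=\Deg(\kf)/R(\kf)$ if $R(\kf)>0$. A torsion
free sheaf $\ke\neq0$ is \emph{semi-stable} if $\mu(\kf)\leq\mu(\ke)$ whenever
$0\neq\kf\subsetneq\ke$, and \emph{stable} if all these inequalities are
strict.

\subsection{Main results}

The following is proved in \ref{crit}.

\begin{maintheorem}
Let $1\leq k<n$, and let $\ke$ be a torsion free sheaf on $C_n$ with
$\ke_k\neq0$. Assume that the four sheaves
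\begin{equation}\label{four}
\ke[k],\qquad(\ke_{|C_k})^{\vee\vee},\qquad(\ke^\vee)[k],\qquad
((\ke^\vee)_{|C_k})^{\vee\vee}
\end{equation}
are semi-stable, and that
\begin{equation}\label{hyp}
\mu(\ke^{(k)})\leq\mu(\ke),\qquad\mu((\ke^\vee)^{(k)})\leq\mu(\ke^\vee).
\end{equation}
Then $\ke$ is semi-stable. It is stable if, in addition, both inequalities
\eqref{hyp} are strict and at least one of the sheaves \eqref{four} is stable.
\end{maintheorem}

This contains \cite[th\'eor\`eme 5.1.2]{D3}, where stability is obtained from
two stable sheaves, one among the first two of \eqref{four} and one among the
last two.

The proof in \cite{D3} takes a quotient of $\ke$ and distinguishes two cases
according to a ratio of ranks. One is settled by a numerical lemma on six
sheaves. In the other, the test sequence is dualized and the lemma is applied
to $\ke^\vee$. The degree of a dual, needed there, is computed by induction on
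$n$ after a study of duality for torsion sheaves.

We work inside $\ke$ instead. The hypotheses amount to conditions on the
saturated image $\ke[k]$ and the kernel $\ke^{(k)}$ of $z^k$. Each of these two
subsheaves bounds the excess degree of a subsheaf $\kf\subset\ke$ by a
non-negative multiple of a difference of ranks. By rank--nullity the two
differences have sum at most $0$, and both assertions follow. Duality serves
only to translate the hypotheses, and the textbook facts on Gorenstein curves
suffice for this. There is no induction, no duality of torsion sheaves, and no
use of the results of \cite{D1}, \cite{D2}, \cite{D3}.

The argument has its roots in Dr\'ezet's. Our estimate \eqref{est} is a linear
form of his lemme 5.1.1, and \eqref{sum} corresponds to the rank inequality
that ends his proof. The simplification comes from applying two estimates to
the same subsheaf, so that their rank terms can be added. This is also what
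gives the sharper statement on stability.

The other four theorems announced in the introduction of \cite{D3} are
recovered in \ref{vb}--\ref{nonqlf}. For the existence theorem, the inductive
construction of \cite[\S3]{D3} is replaced by a single gluing. As in \cite{D3},
that application, and only that one, uses Lange's conjecture, proved in
\cite{RT}.

\subsection{Plan of the following sections}

Section 2 collects the elementary properties of the rank and the degree, and
Section 3 those of duality. Section 4 contains the proof of the Main Theorem,
followed by the applications.

\section{Preliminaries}

\subsection{Invariants}

By its definition, $R(\kf)$ is the length of the stalk of $\kf$ at the generic
point. Riemann--Roch on $C$, applied to the sheaves $(\kf_i/\kf_{i+1})\ot M$,
gives
\begin{equation}\label{rr}
\chi(\kf\ot M)=\Deg(\kf)+R(\kf)\big(\deg(M_{|C})+1-g\big)
\end{equation}
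for every line bundle $M$ on $C_n$. Hence $R$ and $\Deg$ are additive in exact
sequences, and the degree of a sheaf with finite support is its length.

At the generic point, $\kf_k$ and $\kf^{(k)}$ are the image and the kernel of
multiplication by $z^k$. This gives the \emph{rank--nullity formula}
\begin{equation}\label{rn}
R(\kf_k)+R(\kf^{(k)})=R(\kf).
\end{equation}

\subsection{Saturated subsheaves}\label{sat}

Let $\ke$ be torsion free. A subsheaf $\ka$ is \emph{saturated} if $\ke/\ka$ is
torsion free. Saturating a non-saturated subsheaf keeps its rank and raises its
degree, so (semi-)stability can be tested on the saturated subsheaves
$\ka\neq0,\ke$. For such a subsheaf we call
\[\gamma(\ka)=\mu(\ke/\ka)-\mu(\ka)\]
its \emph{gap}. Since $\mu(\ke)$ is a weighted mean of $\mu(\ka)$ and
$\mu(\ke/\ka)$, the three numbers $\gamma(\ka)$, $\mu(\ke)-\mu(\ka)$ and
$\mu(\ke/\ka)-\mu(\ke)$ have the same sign.

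\section{Duality}

\subsection{Duality on a Gorenstein curve}

Being locally a divisor in a smooth surface, $C_n$ is Gorenstein, and its
dualizing sheaf $\omega$ is a line bundle. We use two standard facts about a
torsion free sheaf $\kf$, that is, a sheaf whose nonzero stalks are maximal
Cohen--Macaulay modules.
\begin{itemize}
\item[(a)] $\kf^\vee$ is torsion free, ${\mathcal E}xt^1(\kf,\ko_n)=0$, and
$\kf\to\kf^{\vee\vee}$ is an isomorphism
\cite[Theorems 3.3.7 and 3.3.10]{BH}.
\item[(b)] $\Ext^i(\kf,\omega)$ is dual to $H^{1-i}(\kf)$ for $i=0,1$
\cite[Theorem III.7.6]{Ha}.
\end{itemize}
By (a), duality is an exact involution on torsion free sheaves. If $\kg$ is any
sheaf and $T$ its torsion subsheaf, then $\kg^\vee=(\kg/T)^\vee$, so
$\kg^{\vee\vee}=\kg/T$. Thus $\kf[k]$ is the saturation of $\kf_k$ in $\kf$,
and $(\kf_{|C_k})^{\vee\vee}=\kf/\kf[k]$.

\subsection{Duals of torsion free sheaves}

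The content of the next lemma is known (cf. \cite[\S4]{D2}, \cite[\S4]{D3}).
We derive it directly from (a) and (b).

\begin{lemma}\label{dual}
Let $\kf\neq0$ be a torsion free sheaf on $C_n$.
\begin{itemize}
\item[(i)] $\mu(\kf^\vee)=c-\mu(\kf)$, where $c$ depends only on $C_n$.
\item[(ii)] $\kf$ is semi-stable (resp. stable) if and only if $\kf^\vee$ is.
\item[(iii)] $(\kf^\vee)^{(k)}=(\kf/\kf[k])^\vee$ as subsheaves of $\kf^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (a), $\Ext^i(\kf,\omega)=H^i(\kf^\vee\ot\omega)$ for $i=0,1$. So (b),
applied to the twists of $\kf$ by an ample line bundle, gives
$\chi(\kf^\vee\ot\omega(-m))=-\chi(\kf(m))$ for all $m$. Expand by \eqref{rr}.
The coefficients of $m$ give $R(\kf^\vee)=R(\kf)$, and the constant terms give
(i) with $c=2g-2-\deg(\omega_{|C})$.

(ii) Duality exchanges the saturated subsheaves of $\kf$ with the torsion free
quotients of $\kf^\vee$, and by (i) it reverses inequalities between slopes.
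Conclude by \ref{sat}.

(iii) A local homomorphism $\kf\to\ko_n$ is killed by $z^k$ exactly when it
vanishes on $\kf_k$. It then vanishes on the saturation $\kf[k]$, because
$\ko_n$ is torsion free.
\end{proof}

\section{Conditions for (semi-)stability}

\subsection{The criterion}\label{crit}

Let $1\leq k<n$, and let $\ke$ be torsion free with $\ke_k\neq0$. The
subsheaves $\ke[k]$ and $\ke^{(k)}$ are saturated, the second because
$\ke/\ke^{(k)}$ is locally isomorphic to $\ke_k$. Both are nonzero, the second
because $z$ is nilpotent. By \eqref{rn} their ranks add up to $R(\ke)$, so
neither is equal to $\ke$.

\begin{proposition}\label{key}
Suppose that, for $\ka=\ke[k]$ and for $\ka=\ke^{(k)}$, the sheaves $\ka$ and
$\ke/\ka$ are semi-stable and $\gamma(\ka)\geq0$. Then $\ke$ is semi-stable. If
moreover both gaps are positive and one of these four sheaves is stable, then
$\ke$ is stable.
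\end{proposition}

\begin{proof}
Let $\kf\neq0,\ke$ be a saturated subsheaf, and let $\ka$ be $\ke[k]$ or
$\ke^{(k)}$. Put
\[t=\frac{R(\kf)}{R(\ke)},\qquad\Delta=\Deg(\kf)-t\Deg(\ke),\qquad
x(\ka)=tR(\ka)-R(\kf\cap\ka).\]
Then $0<t<1$, and $\Delta$ has the sign of $\mu(\kf)-\mu(\ke)$.

The sheaves $\kf\cap\ka$ and $\kf/(\kf\cap\ka)$ embed in the semi-stable
sheaves $\ka$ and $\ke/\ka$. Therefore
\begin{equation}\label{deg}
\Deg(\kf)\leq\mu(\ka)\,R(\kf\cap\ka)+
\mu(\ke/\ka)\,\big(R(\kf)-R(\kf\cap\ka)\big).
\end{equation}
With $\ke$ in place of $\kf$ this is an equality. Subtracting $t$ times that
equality, we get
\begin{equation}\label{est}
\Delta\leq\gamma(\ka)\,x(\ka).
\end{equation}
Now $\kf\cap\ke[k]\supset\kf_k$ and $\kf\cap\ke^{(k)}=\kf^{(k)}$. So
rank--nullity, for $\ke$ and then for $\kf$, gives
\begin{equation}\label{sum}
x(\ke[k])+x(\ke^{(k)})\leq tR(\ke)-R(\kf_k)-R(\kf^{(k)})=0.
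\end{equation}
One of the two numbers $x(\ka)$ is thus $\leq0$, and $\Delta\leq0$ by
\eqref{est}. Hence $\ke$ is semi-stable.

Suppose that both gaps are positive and that $\Delta=0$. The two numbers
$x(\ka)$ are $\geq0$ by \eqref{est}, so both vanish by \eqref{sum}. Then
\eqref{est}, and with it \eqref{deg}, is an equality for both choices of $\ka$.
Consequently each of the subsheaves $\kf\cap\ka\subset\ka$ and
$\kf/(\kf\cap\ka)\subset\ke/\ka$ has $t$ times the rank of the sheaf containing
it, and the same slope. As $0<t<1$, none of the four sheaves is stable.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first two sheaves of \eqref{four} are $\ke[k]$ and $\ke/\ke[k]$. By Lemma
\ref{dual}(iii) applied to $\ke^\vee$, the dual of
\[0\longrightarrow(\ke^\vee)[k]\longrightarrow\ke^\vee\longrightarrow
((\ke^\vee)_{|C_k})^{\vee\vee}\longrightarrow0\]
is $0\to\ke^{(k)}\to\ke\to\ke/\ke^{(k)}\to0$. So by (ii) the (semi-)stability
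of the last two sheaves of \eqref{four} is that of $\ke/\ke^{(k)}$ and
$\ke^{(k)}$ respectively.

The first inequality of \eqref{hyp} says that $\gamma(\ke^{(k)})\geq0$. By
(iii) and (i), the second says that $\mu(\ke/\ke[k])\geq\mu(\ke)$, that is,
$\gamma(\ke[k])\geq0$. Strict inequalities correspond to positive gaps. The
theorem is therefore Proposition \ref{key}.
\end{proof}

\subsection{Vector bundles}\label{vb}

The rest of the paper consists of applications. From now on we assume that
$\ell=\deg(L)$ is negative. For $m\leq n$, the slope and the (semi-)stability
of a sheaf on $C_m$ do not change when it is viewed on $C_n$. If $\E$ is a
vector bundle on $C_m$ and $E=\E_{|C}$, then $\E_i/\E_{i+1}=E\ot L^i$ for
$i<m$, whence
\begin{equation}\label{slope}
\mu(\E)=\mu(E)+\frac{m-1}{2}\,\ell.
\end{equation}

\begin{theorem}[{\cite[5.2.1]{D3}}]\label{bundle}
A vector bundle $\E$ on $C_m$ whose restriction $E$ to $C$ is semi-stable
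(resp. stable) is itself semi-stable (resp. stable).
\end{theorem}

\begin{proof}
Use induction on $m$, the case $m=1$ being trivial. For $m\geq2$, the sheaves
$\E[1]=\E_1$ and $\E/\E^{(1)}$ are vector bundles on $C_{m-1}$ restricting to
$E\ot L$ and $E$. Moreover $\E/\E[1]=E$ and $\E^{(1)}=E\ot L^{m-1}$. By
\eqref{slope} both gaps equal $-m\ell/2>0$, so Proposition \ref{key} applies
with $k=1$.
\end{proof}

\subsection{Quasi locally free sheaves of rigid type}\label{rigid}

Let $a\geq1$ and $1\leq k<n$. A sheaf $\ke$ locally isomorphic to
$\ko_n^{\oplus a}\oplus\ko_k$ is said to be \emph{quasi locally free of rigid
type}. With the normalization of \cite[3.1]{D3}, it defines three vector
bundles on $C$, of ranks $a+1$, $a$ and $a+1$:
\[E_\ke=\ke_{|C},\quad
F_\ke=(\ke/\ke^{(k)})_{|C}\simeq(\ke_k)_{|C}\ot L^{-k},\quad
V_\ke=(\ke^{(k)})_{|C}\ot L^{k-n}.\]

\begin{theorem}[{cf. \cite[5.3.1]{D3}}]\label{rig}
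Suppose that $E_\ke$, $F_\ke$, $V_\ke$ are semi-stable and that
\[\mu(V_\ke)+\frac n2\,\ell\ \leq\ \mu(F_\ke)\ \leq\ \mu(E_\ke)-\frac n2\,\ell.\]
Then $\ke$ is semi-stable. It is stable if, in addition, both inequalities are
strict and one of the three bundles is stable.
\end{theorem}

\begin{proof}
The local model shows that $\ke[k]=\ke_k$, that $\ke_k$ and $\ke/\ke^{(k)}$ are
vector bundles on $C_{n-k}$, and that $\ke/\ke_k$ and $\ke^{(k)}$ are vector
bundles on $C_k$. Their restrictions to $C$ are, in this order, $F_\ke\ot L^k$,
$F_\ke$, $E_\ke$ and $V_\ke\ot L^{n-k}$. By \eqref{slope},
\[\gamma(\ke[k])=\mu(E_\ke)-\mu(F_\ke)-\frac n2\,\ell,\qquad
\gamma(\ke^{(k)})=\mu(F_\ke)-\mu(V_\ke)-\frac n2\,\ell.\]
Apply Theorem \ref{bundle} and Proposition \ref{key}.
\end{proof}

The next lemma is the part of \cite[proposition 3.4.1]{D3} that we need. Gluing
by a unipotent automorphism already appears in \cite[2.5.2]{D3}. A product of
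two such automorphisms yields the sheaf in one step.

\begin{lemma}\label{glue}
Let $D$ and $F$ be vector bundles on $C$ of ranks $1$ and $a$. Given extensions
\begin{equation}\label{ext}
0\to D\to E\to F\to0,\qquad0\to F\ot L^{n-k}\to W\to D\to0
\end{equation}
on $C$, there is a sheaf $\ke$ locally isomorphic to
$\ko_n^{\oplus a}\oplus\ko_k$ such that $E_\ke\simeq E$, $F_\ke\simeq F$ and
$V_\ke\simeq W\ot L^{k-n}$.
\end{lemma}

\begin{proof}
A vector bundle on $C$ is trivial near any finite set. So $C_n$ is covered by
two affine open sets $U_0$, $U_1$ over which $D$ and $F$ are trivial. Lifting
the transition matrices, we extend $F$ to a vector bundle $\F$ on $C_n$, and
$D$ to a line bundle $\D$ on $C_k$. Put $\kg=\F\oplus\D$. Then
$\kg^{(k)}=\F_{n-k}\oplus\D$, and
\[\kg_{|C}=F\oplus D,\qquad(\kg^{(k)})_{|C}=(F\ot L^{n-k})\oplus D,\qquad
(\kg/\kg^{(k)})_{|C}=F.\]

The extensions \eqref{ext} are given by \v{C}ech cocycles $\bar u:F\to D$ and
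$\bar v:D\to F\ot L^{n-k}$ on the affine set $U_0\cap U_1$. On this set $\F$ is
free over $\ko_n$, while $\D$ and $\F_{n-k}$ are free over $\ko_k$. So the
cocycles lift to $u:\F\to\D$ and $v:\D\to\F_{n-k}$, which we regard as
endomorphisms of $\kg$ of square zero. Let $\ke$ be obtained by gluing
$\kg_{|U_0}$ and $\kg_{|U_1}$ along the automorphism $(1+u)(1+v)$.

Since $v(\kg)\subset\ki\kg$, this automorphism induces $1+\bar u$ on
$\kg_{|C}$, so $\ke_{|C}\simeq E$. Since $u(\kg^{(k)})\subset\ki\kg^{(k)}$, it
induces $1+\bar v$ on $(\kg^{(k)})_{|C}$, so $(\ke^{(k)})_{|C}\simeq W$. Since
$u$ and $v$ take values in $\kg^{(k)}$, it induces the identity on
$\kg/\kg^{(k)}$, so $F_\ke\simeq F$.
\end{proof}

Let $\kn(a,k,\delta,\epsilon)$ be the locus, in the moduli space of stable
sheaves on $C_n$, of the sheaves $\ke$ locally isomorphic to
$\ko_n^{\oplus a}\oplus\ko_k$ with $\deg(E_\ke)=\epsilon$ and
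$\deg(F_\ke)=\delta$.

We use Lange's conjecture in the following form, due to Russo and Teixidor i
Bigas \cite[Theorems 0.1, 0.2 and \S1]{RT}. \emph{Let $g\geq2$, and fix ranks
and degrees with $d'/r'<d''/r''$. For all pairs $(E',E'')$ in a dense open
subset of the product of the corresponding moduli spaces of stable bundles on
$C$, there is an extension $0\to E'\to E\to E''\to0$ with $E$ stable.}

\begin{theorem}\label{exist}
If $g\geq2$ and
\[\frac{\epsilon}{a+1}\ \leq\ \frac{\delta}{a}\ \leq\
\frac{\epsilon-(n-k)\ell}{a+1},\]
then $\kn(a,k,\delta,\epsilon)$ is not empty.
\end{theorem}

With strict inequalities this is \cite[5.3.3]{D3}, where the condition $g\geq2$
is implicit in the appeal to \cite{RT}. For $n=2$ the optimal range, which is
larger, is given by \cite[Theorem C]{SV}.

\begin{proof}
Take a general pair $(D,F)$, with $D$ a line bundle of degree $\epsilon-\delta$
and $F$ a stable bundle of rank $a$ and degree $\delta$. The hypothesis reads
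\[\mu(F\ot L^{n-k})\leq\mu(D)\leq\mu(F).\]
So there are extensions \eqref{ext} with $E$ and $W$ semi-stable: use Lange's
conjecture where the inequality is strict, and the direct sum where it is an
equality. Let $\ke$ be given by Lemma \ref{glue}. Then $\deg(E_\ke)=\epsilon$
and $\deg(V_\ke)=\epsilon-(n-k)\ell$, so
\[\mu(E_\ke)\leq\mu(F_\ke)\leq\mu(V_\ke),\qquad
\mu(V_\ke)-\mu(E_\ke)=-\frac{n-k}{a+1}\,\ell<-\frac n2\,\ell.\]
Hence the inequalities of Theorem \ref{rig} hold strictly. As $F_\ke$ is
stable, so is $\ke$.
\end{proof}

\subsection{Sheaves that are not quasi locally free}\label{nonqlf}

Let $\E$ be a vector bundle of rank $r$ on $C_n$, let $Z\subset C$ be a set of
$s$ points, and let $\phi:\E\to\ko_Z$ be surjective. Write $\ke_\phi$ for its
kernel, and $E_\phi$ for the kernel of the induced map from $E=\E_{|C}$ to
$\ko_Z$.

\begin{theorem}[{\cite[5.4.2]{D3}}]
If $E$ and $E_\phi$ are semi-stable and $s\leq-r\ell$, then $\ke_\phi$ is
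semi-stable. If they are stable and $s<-r\ell$, then $\ke_\phi$ is stable.
\end{theorem}

\begin{proof}
Use induction on $n$. For $n=1$ we have $\ke_\phi=E_\phi$. Let $n\geq2$. The
subsheaf $\E_1\subset\ke_\phi$ agrees with $(\ke_\phi)_1$ outside $Z$ and has
the torsion free quotient $E_\phi$, so $\ke_\phi[1]=\E_1$. This sheaf is
(semi-)stable by Theorem \ref{bundle}. Next,
$\ke_\phi^{(1)}=\E_{n-1}=E\ot L^{n-1}$. The corresponding quotient is the
kernel of $\E_{|C_{n-1}}\to\ko_Z$, which is (semi-)stable by induction. By
\eqref{slope},
\[\gamma(\ke_\phi[1])=-\frac n2\,\ell-\frac sr,\qquad
\gamma(\ke_\phi^{(1)})=-\frac n2\,\ell-\frac{s}{r(n-1)}.\]
Both gaps are at least $-\ell-s/r$, and Proposition \ref{key} applies with
$k=1$.
\end{proof}

\end{document}
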